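\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\title{Spectral independence and the spectral gap of the Glauber dynamics:\\ a proof by one induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jain, Pham, and Vuong proved that the Glauber dynamics for a $(C,\eta)$-spectrally independent spin system on an $n$-vertex graph of maximum degree $\Delta$ has spectral gap $\Omega_{C,\eta}(\Delta^{-O(C)}/n)$, with no assumption on the marginals. We give a short, self-contained proof of their theorem. It is a single induction on the set of unpinned vertices, in which each vertex is weighted by the number of ways to grow a small connected set from it. The proof needs no block dynamics, no shattering lemma, and no preliminary bound on the gap. It also improves the constants and removes the assumption that $n$ is large.
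\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and let $q\geq 2$. A \emph{$q$-spin system} on $G$ is specified by a symmetric matrix $A\in\R_{\geq0}^{q\times q}$ and a vector $h\in\R_{>0}^q$. Its \emph{Gibbs distribution} is the probability measure
\[
\mu(\sigma)\ \propto\ \prod_{\{u,v\}\in E}A(\sigma_u,\sigma_v)\prod_{v\in V}h(\sigma_v),\qquad \sigma\in[q]^V.
\]
Uniform proper colorings, the hardcore model, and (on the line graph) the monomer-dimer model are all of this form. The \emph{Glauber dynamics} is the Markov chain on the support of $\mu$ which, at each step, picks a uniformly random vertex and redraws its spin from $\mu$ conditioned on all other spins. We are concerned with its spectral gap, which controls the rate of convergence to $\mu$.

Anari, Liu, and Oveis Gharan \cite{ALO20} introduced \emph{spectral independence} (Definition~\ref{def:SI}) as a tool for bounding this gap, and the notion was extended to $q>2$ in \cite{CGSV21,FGYZ21}. For constants $C\geq 0$ and $\eta\in[0,1)$, these works show that $(C,\eta)$-spectral independence gives a gap of $n^{-O(1+C)}$. Chen, Liu, and Vigoda \cite{CLV21} obtained the optimal order $1/n$, and even optimal mixing time, when the maximum degree $\Delta$ is bounded and the marginals are bounded below. Jain, Pham, and Vuong \cite[Theorem~1.1]{JPV21} dispensed with the condition on the marginals and made the dependence on $\Delta$ polynomial. They proved that if $n\geq 50\lceil 2C\rceil\Delta$, then the gap is at least
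\begin{equation}\label{eq:JPV}
c\cdot\frac{(1-\eta)^{1+2C}}{(25\Delta\lceil 2C\rceil)^{5\lceil 2C\rceil}}\cdot\frac1n
\end{equation}
for an absolute constant $c>0$.

Their proof follows the scheme of \cite{CLV21} (see \cite{CSV23} for an exposition), and has three stages.
\begin{itemize}
\item A local-to-global theorem bounds the gap of an auxiliary chain that updates a random block of linear size.
\item A shattering lemma, based on counting connected subgraphs, shows that the component sizes of such a block have exponential tails.
\item A second, cruder bound on the gap is applied inside each component, and the losses are summed against these tails.
\end{itemize}
Guo and Pan \cite[Lemma~2.2]{GP26} carry out the first stage, for entropy, by a short differential inequality. They go on to remove the dependence on $\Delta$, but they assume a lower bound on the marginals and retain the reduction to small components. Chen and Feng \cite{CF25} treat unbounded degrees under the stronger hypothesis of coupling independence, and the short Bochner-type proof in \cite{GJM26} starts from a different hypothesis. The purpose of this note is to replace all three stages by one elementary induction.

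\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $\mu$ be the Gibbs distribution of a $q$-spin system on a graph with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\geq 1$. Suppose that $\mu$ is $(C,\eta)$-spectrally independent, where $C\geq0$ and $\eta\in[0,1)$. Then the spectral gap of the Glauber dynamics for $\mu$ is at least
\[
\left(\frac{1-\eta}{3\Delta\lceil 2C\rceil}\right)^{\lceil 2C\rceil}\cdot\frac1n,
\]
where the first factor is read as $1$ if $C=0$.
\end{theorem}

\begin{remark}
Since $\lceil 2C\rceil\leq 1+2C$, this implies \eqref{eq:JPV} with $c=1$ and with no restriction on $n$. The applications in \cite{JPV21} to colorings, the hardcore model, and matchings use \eqref{eq:JPV} only through its statement, so Theorem~\ref{thm:main} can be substituted there.
\end{remark}

Here is the idea. We bound the variance on a set $U$ of unpinned vertices by a weighted sum of single-site variances, with weights that depend on $U$. If $U$ is disconnected, it splits at no cost. If $U$ is connected, we pin a random vertex of $U$, which costs a factor of about $1+C/|U|$. To pay for this, we let the weight of $v$ count connected sequences of vertices that start at $v$ and have at most about $2C$ steps. A sequence with $j$ steps is destroyed if any of its $j$ later vertices is pinned. In a connected set every short sequence can be extended, so the average sequence is long. Pinning therefore reduces the weights by enough to cancel the cost.

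The two variance inequalities that we use, Lemmas~\ref{lem:pin} and~\ref{lem:split}, are standard. They also underlie the earlier proofs, and we prove them in full. Bounding a spectral gap by conditioning on one coordinate and inducting goes back at least to Carlen, Carvalho, and Loss \cite{CCL03}. Abdolazimi, Liu, and Oveis Gharan \cite{ALO21} used an induction over pinnings in which the bounds depend on the unpinned subgraph and disconnected subgraphs are handled separately.

The argument closest to ours is that of Boban et al.\ \cite[Section~4]{BCF26}. They prove a weighted Poincar\'e inequality for list colorings by induction, and there too the drop in the weights pays for the pinning. Their weights are functions of the degree, and they rely on a refined, degree-dependent form of spectral independence that they establish for colorings. With only a uniform bound $C$, degree weights cannot pay at a vertex with fewer than $C$ unpinned neighbors. What is new here, to our knowledge, is the choice of weights in Definition~\ref{def:exploration}, which closes the induction for every spectrally independent spin system.

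\subsection{Concluding remarks and future directions}

The inequality that we prove, Proposition~\ref{prop:weighted}, is local: the weight of a vertex depends only on the ball of radius $O(C)$ around it. A few vertices of large degree thus affect only the weights nearby, which may be useful on irregular graphs. Also, the induction uses nothing about the variance beyond non-negativity and Lemmas~\ref{lem:pin} and~\ref{lem:split}. It therefore applies to entropy whenever the entropic analog of Lemma~\ref{lem:pin} is available. We do not address the optimal dependence on $\Delta$ in Theorem~\ref{thm:main}.

\section{Preliminaries}

\subsection{Variance and the spectral gap}

Let $\Omega$ be the support of $\mu$. We assume $|\Omega|\geq 2$, since otherwise there is nothing to prove. For $f\colon\Omega\to\R$ and $U\subseteq V$, set
\[
\Var_U(f)=\E\big[\Var(f\mid\sigma_{V\setminus U})\big],\qquad \sigma\sim\mu .
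\]
In particular, $\Var_V(f)=\Var(f)$. We write $\Var_v(f)$ for $\Var_{\{v\}}(f)$.

The transition operator of the Glauber dynamics is $P=\frac1n\sum_{v}P_v$, where $P_vf=\E[f\mid\sigma_{V\setminus\{v\}}]$. Each $P_v$ is an orthogonal projection in $L^2(\mu)$, and $\langle f,(I-P_v)f\rangle_\mu=\Var_v(f)$. Hence $P$ is positive semidefinite, and its spectral gap and absolute spectral gap are both equal to
\begin{equation}\label{eq:gap}
\frac1n\cdot\min_{f\text{ non-constant}}\frac{\sum_{v\in V}\Var_v(f)}{\Var(f)}.
\end{equation}

\subsection{Spectral independence}

A \emph{pinning outside $U$} is a configuration $\tau\in[q]^{V\setminus U}$ with $\mu(\sigma_{V\setminus U}=\tau)>0$. We write $\mu^\tau$ for $\mu$ conditioned on this event. The \emph{influence matrix} $\Psi^\tau$ is indexed by the pairs $(u,i)\in U\times[q]$ with $\mu^\tau(\sigma_u=i)>0$, and has entries
\[
\Psi^\tau\big((u,i),(v,j)\big)=
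\begin{cases}
\mu^\tau(\sigma_v=j\mid\sigma_u=i)-\mu^\tau(\sigma_v=j)&\text{if }u\neq v,\\
0&\text{if }u=v.
\end{cases}
\]
For $u\neq v$, multiplying this entry by $\mu^\tau(\sigma_u=i)$ gives the covariance of the indicators of $\{\sigma_u=i\}$ and $\{\sigma_v=j\}$. So $\Psi^\tau$ is self-adjoint for the inner product
\[
\langle x,y\rangle_\tau=\sum_{(u,i)}\mu^\tau(\sigma_u=i)\,x(u,i)\,y(u,i).
\]
The following is the definition used in \cite{JPV21}, written in terms of the unpinned set.

\begin{definition}[Spectral independence]\label{def:SI}
Let $C\geq 0$ and $\eta\in[0,1)$. The distribution $\mu$ is \emph{$(C,\eta)$-spectrally independent} if, for every $U\subseteq V$ with $|U|\geq2$ and every pinning $\tau$ outside $U$,
\[
\lambda_{\max}(\Psi^\tau)\leq\min\{C,\ \eta(|U|-1)\}.
\]
\end{definition}

\section{The spectral gap from spectral independence}

Throughout this section, $\mu$ is a $(C,\eta)$-spectrally independent Gibbs distribution on $G$, and $f\colon\Omega\to\R$ is fixed.

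\subsection{Two variance inequalities}

The first inequality is a single step of the usual local-to-global argument \cite{AL20,ALO20}; see also \cite{CE22} and \cite[Proposition~2.6]{BCF26}. It is our only use of spectral independence.

\begin{lemma}[Pinning]\label{lem:pin}
Let $U\subseteq V$ have size $k\geq2$, and let $\theta=\min\{C,\eta(k-1)\}$. Then
\[
(k-1-\theta)\Var_U(f)\leq\sum_{u\in U}\Var_{U\setminus\{u\}}(f).
\]
\end{lemma}

\begin{proof}
Fix a pinning $\tau$ outside $U$, and take expectations and variances under $\mu^\tau$. Put
\[
g_u=\E[f\mid\sigma_u]-\E f,\qquad g=\sum_{u\in U}g_u,\qquad s=\sum_{u\in U}\E[g_u^2].
\]
If $x(u,i)$ denotes the value of $g_u$ on the event $\{\sigma_u=i\}$, then
\[
\E[g^2]-s=\sum_{u\neq v}\E[g_ug_v]=\langle x,\Psi^\tau x\rangle_\tau\leq\theta\langle x,x\rangle_\tau=\theta s.
\]
Since $s=\E[(f-\E f)g]$, Cauchy--Schwarz gives $s^2\leq\Var(f)\cdot(1+\theta)s$, and so $s\leq(1+\theta)\Var(f)$. By the law of total variance,
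\[
\sum_{u\in U}\E[\Var(f\mid\sigma_u)]=k\Var(f)-s\geq(k-1-\theta)\Var(f).
\]
Averaging over $\tau$ proves the lemma.
\end{proof}

The second is the Efron--Stein inequality for two variables. It is our only use of the fact that $\mu$ is a Gibbs distribution on $G$.

\begin{lemma}[Splitting]\label{lem:split}
If $S,T\subseteq V$ are disjoint and no edge joins them, then
\[
\Var_{S\cup T}(f)\leq\Var_S(f)+\Var_T(f).
\]
\end{lemma}

\begin{proof}
Fix a pinning $\tau$ outside $S\cup T$ and work under $\mu^\tau$. No factor in the definition of $\mu$ involves both $S$ and $T$, so $\sigma_S$ and $\sigma_T$ are independent. Hence
$\E[f\mid\sigma_T]-\E f=\E\big[f-\E[f\mid\sigma_S]\bigm|\sigma_T\big]$,
and Jensen's inequality gives $\Var(\E[f\mid\sigma_T])\leq\E[\Var(f\mid\sigma_S)]$. By the law of total variance,
\[
\Var(f)\leq\E[\Var(f\mid\sigma_T)]+\E[\Var(f\mid\sigma_S)].
\]
Now average over $\tau$.
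\end{proof}

\subsection{Weighted tensorization of variance}

Fix an integer $m\geq0$.

\begin{definition}[Explorations]\label{def:exploration}
For $0\leq j\leq m$, an \emph{exploration with $j$ steps} is a sequence $(v_0,\dots,v_j)$ of distinct vertices in which each of $v_1,\dots,v_j$ is adjacent to some earlier term. Its \emph{weight} is $(1-\eta)^{-j}\Var_{v_0}(f)$. For $U\subseteq V$, let $W(U)$ be the total weight of the explorations contained in $U$.
\end{definition}

\begin{proposition}\label{prop:weighted}
If $\eta m\geq C$, then $\Var_U(f)\leq W(U)$ for every non-empty $U\subseteq V$.
\end{proposition}

\begin{proof}
We induct on $k=|U|$. For $k=1$ the two sides are equal, so let $k\geq 2$.

Suppose that $G[U]$ is disconnected, and partition $U$ into non-empty sets $S,T$ with no edge between them. Every exploration in $U$ lies in $S$ or in $T$, so $W(U)=W(S)+W(T)$. The claim follows from Lemma~\ref{lem:split} and the induction hypothesis.

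Suppose that $G[U]$ is connected. Let $r=\min\{m,k-1\}$, and let $W_j$ be the total weight of the explorations in $U$ with $j$ steps, so that $W(U)=W_0+\dots+W_r$. By connectivity, every exploration in $U$ with $j<r$ steps can be extended by one step within $U$. Distinct explorations have distinct extensions, so $W_j\leq(1-\eta)W_{j+1}$. Summing over $j<r$ gives $W(U)-W_r\leq(1-\eta)W(U)$, that is,
\[
W_r\geq\eta\,W(U).
\]
An exploration in $U$ with $j$ steps avoids exactly $k-1-j$ vertices of $U$. Therefore
\[
\sum_{u\in U}W(U\setminus\{u\})=\sum_{j=0}^r(k-1-j)W_j\leq(k-1)W(U)-rW_r\leq(k-1-\eta r)\,W(U).
\]
Since $\eta r\geq\min\{C,\eta(k-1)\}$, Lemma~\ref{lem:pin} and the induction hypothesis give
\[
(k-1-\eta r)\Var_U(f)\leq\sum_{u\in U}\Var_{U\setminus\{u\}}(f)\leq\sum_{u\in U}W(U\setminus\{u\})\leq(k-1-\eta r)\,W(U).
\]
As $k-1-\eta r\geq(1-\eta)(k-1)>0$, we may divide by it.
\end{proof}

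\subsection{Proof of Theorem~\ref{thm:main}}

Let $m=\lceil 2C\rceil$ and $\eta'=\max\{\eta,1/2\}$. Then $\mu$ is $(C,\eta')$-spectrally independent and $\eta'm\geq C$, so Proposition~\ref{prop:weighted} applies with $\eta'$ in place of $\eta$. Each step of an exploration can be made in at most $m\Delta$ ways, since the new vertex is a neighbor of one of at most $m$ earlier ones. Thus at most $(m\Delta)^j$ explorations with $j$ steps start at any given vertex. Using $1-\eta'\geq(1-\eta)/2$, we get
\[
\Var(f)\leq W(V)\leq\sum_{j=0}^m\left(\frac{2m\Delta}{1-\eta}\right)^{j}\sum_{v\in V}\Var_v(f)\leq\left(\frac{3m\Delta}{1-\eta}\right)^{m}\sum_{v\in V}\Var_v(f),
\]
where the last step uses $\sum_{j=0}^m y^j\leq(1+y)^m$ for $y\geq 0$. Since $f$ was arbitrary, the theorem follows from \eqref{eq:gap}. \qed

\end{document}
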